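\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}
\title[Fixed point sets of real analytic nonexpansive maps]{A short proof of Lins's theorem on real analytic nonexpansive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47H09, 47H10; Secondary 39A23, 46T20}
\keywords{Nonexpansive maps, real analytic maps, fixed points, nonexpansive retracts}

\begin{abstract}
Lins proved that when a real analytic nonexpansive map on a polyhedral normed space has a fixed point, the Krasnoselskii retraction carries some affine subspace isometrically onto the fixed point set. We give a short proof by rescaling the fixed point set. The proof makes no use of the shape of the unit ball, so the theorem holds in every finite dimensional normed space. This answers a question of Lins.
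\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bruck \cite{Bruck73}, a nonempty fixed point set of a nonexpansive map on a finite dimensional normed space is a nonexpansive retract. Such a set can have a boundary, and it can branch. Lins discovered that real analytic maps are far more rigid. He first showed that their fixed point sets are unbounded as soon as they contain two points \cite[Theorem 5.3]{Lins22}. He then proved that a nonempty fixed point set is an affine subspace when the norm is strictly convex, and is isometric to one when the norm is polyhedral \cite[Proposition 1.1 and Theorem 2.1]{Lins24}. In this paper we give a simpler proof of the last result, valid for all norms in finite dimensions.

The only earlier proof that we know of is the one in \cite{Lins24}. It studies certain faces of the dual unit ball, called locked sets. The minimal locked sets determine an invariant subspace, together with a family of functionals that separate the fixed points. Rademacher's theorem and a second separation argument then produce the affine subspace. We need none of these steps. Instead we show that the retraction maps every dilate of the fixed point set isometrically onto the fixed point set. We then let the dilates converge to a tangent space.

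Throughout, $X$ is a finite dimensional real normed space with closed unit ball $B_X$ and dual $X^*$. A map between metric spaces is \emph{nonexpansive} if it is 1-Lipschitz, and it is an \emph{isometry} if it preserves distances. A map on $X$ is \emph{real analytic} if its components are locally given by convergent power series. We write $\Fix(f)$ for the fixed point set of $f$. A point $u$ of a set $Z \subseteq X$ is \emph{regular} if $Z$ coincides near $u$ with an embedded real analytic submanifold of $X$.

Apart from Brouwer's fixed point theorem and the basic calculus of analytic functions, the proof uses two classical facts. The first is due to Freudenthal and Hurewicz \cite{FrHu36}. The second is an elementary part of the structure theory of analytic sets, for which see \cite[Chapter 6]{KrantzParks}. We recall their standard proofs, which are brief.

\begin{proposition} \label{prop:FH}
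A nonexpansive map $T$ from a compact metric space $(K,d)$ onto itself is an isometry.
\end{proposition}

\begin{proof}
Let $x, y \in K$ and $\epsilon > 0$. Pick $x_n, y_n \in K$ with $T^n x_n = x$ and $T^n y_n = y$. By compactness there are $m < n$ with $d(x_m,x_n) < \epsilon$ and $d(y_m,y_n) < \epsilon$. Applying $T^n$ shows that $T^{n-m}$ moves both $x$ and $y$ by less than $\epsilon$. Hence $d(x,y) \le d(T^{n-m}x,T^{n-m}y) + 2\epsilon \le d(Tx,Ty) + 2\epsilon$.
\end{proof}

\begin{proposition} \label{prop:regular}
If the zero set $Z$ of a real analytic map $h: X \to X$ is nonempty, then it has a regular point.
\end{proposition}

\begin{proof}
Choose an open set $U$ and an analytic submanifold $M \subseteq U$ with $\varnothing \ne Z \cap U \subseteq M$ and with $\dim M$ as small as possible. After shrinking $U$, we may assume that $M$ has a single chart. If an analytic function $\psi: M \to \R$ vanishes on $Z \cap U$, then so do its partial derivatives. Otherwise, near some point of $Z \cap U$, the zeros of $\psi$ would form a submanifold of smaller dimension containing $Z$. By induction, all derivatives of $h|_M$ vanish on $Z \cap U$. So $h|_M$ is zero near each point of $Z \cap U$, and there $Z = M$.
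\end{proof}

Section \ref{sec:main} contains the theorem and its proof. The remaining sections are not needed for that proof. In section \ref{sec:periodic} we recover the application to periodic orbits from \cite{Lins24}, and in section \ref{sec:open} we settle the other two questions raised there.

\section{Main Result} \label{sec:main}

Let $f: X \to X$ be a nonexpansive map with a fixed point. Ishikawa \cite{Ishikawa76} proved that the limit
\begin{equation} \label{eq:retract}
R(x) = \lim_{k \to \infty} (\tfrac{1}{2} f + \tfrac{1}{2} \id)^k(x)
\end{equation}
exists and belongs to $\Fix(f)$ for all $x \in X$. The \emph{Krasnoselskii retraction} $R$ is nonexpansive and is the identity on $\Fix(f)$. For polyhedral norms, the following statement is \cite[Theorem 2.1]{Lins24}.

\begin{theorem} \label{thm:main}
Let $X$ be a finite dimensional normed space, and let $f: X \to X$ be a real analytic nonexpansive map with a fixed point. Then $R$ maps some affine subspace $W \subseteq X$ isometrically onto $\Fix(f)$. One may take $W$ to be the affine tangent space of $\Fix(f)$ at any regular point.
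\end{theorem}

Write $F = \Fix(f)$. By Proposition \ref{prop:regular}, applied to $f - \id$, the set $F$ has a regular point. Conjugating $f$ by a translation conjugates $R$ by the same translation. So for the rest of this section we assume that the chosen regular point is $0$.

The first lemma is a one dimensional version of the argument in \cite[Lemma 2.4]{Lins24}.

\begin{lemma} \label{lem:lines}
The map $R$ is an isometry on the line through any two distinct points $x, y \in F$.
\end{lemma}

\begin{proof}
Let $d = \|y-x\|$ and $x_s = x + s(y-x)$. Choose $\phi \in X^*$ of norm one with $\phi(y-x) = d$. Each iterate $g = (\tfrac12 f + \tfrac12 \id)^k$ is analytic and nonexpansive, and it fixes $x$ and $y$. So the function $s \mapsto \phi(g(x_s) - x)$ is $d$-Lipschitz, with values $0$ and $d$ at $s = 0$ and $s = 1$. It must therefore equal $sd$ on $[0,1]$, and by analyticity on all of $\R$. Letting $k \to \infty$ gives $\phi(R(x_s) - x) = sd$. Thus $\|R(x_s) - R(x_t)\| \ge |s-t| d = \|x_s - x_t\|$ for all $s, t \in \R$, and the opposite inequality holds because $R$ is nonexpansive.
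\end{proof}

Applying the lemma to lines through $0$, we get
\begin{equation} \label{eq:radial}
\|R(tx)\| = t\|x\| \quad \text{and} \quad \|R(tx) - x\| = |1-t| \, \|x\| \qquad (x \in F, \ t > 0).
\end{equation}
The next proof adapts the familiar way of deriving surjectivity from Brouwer's theorem, which is to normalize the vector pointing to an omitted value.

\begin{lemma} \label{lem:onto}
For every $t > 0$, we have $R(tF) = F$.
\end{lemma}

\begin{proof}
Suppose that $y \in F \setminus R(tF)$, and fix $r > (2 + 1/t)\|y\|$. For $z \in X$, the point $p(z) = R(tR(z))$ lies in $F$ and differs from $y$. So
$$z \mapsto R\left( y + r \, \frac{y - p(z)}{\|y - p(z)\|} \right)$$
is a continuous map of the ball $y + rB_X$ into itself. By Brouwer's theorem it has a fixed point $x$. Then $x \in F$, and $p := p(x) = R(tx)$.

The points $p$, $y$, and $y + r(y-p)/\|y-p\|$ lie in this order on a line, and $R$ sends them to $p$, $y$, and $x$. By Lemma \ref{lem:lines}, $\|x - y\| = r$ and $\|x-p\| = \|x-y\| + \|y-p\|$. Now \eqref{eq:radial} gives
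$$|1-t| \, \|x\| = \|x-y\| + \|y-p\| \ge \|x\| + \|p\| - 2\|y\| = (1+t)\|x\| - 2\|y\|,$$
that is, $\min(1,t) \|x\| \le \|y\|$. Hence $r \le \|x\| + \|y\| \le (2 + 1/t)\|y\|$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:isometry}
For every $t > 0$, the map $R$ is an isometry on $tF$.
\end{lemma}

\begin{proof}
Define a nonexpansive map $T: F \to F$ by $T(x) = R(t^{-1} R(tx))$. It is onto by Lemma \ref{lem:onto}, and it preserves norms by \eqref{eq:radial}. So it maps each compact set $F \cap rB_X$ onto itself, and it is an isometry by Proposition \ref{prop:FH}. For $x, y \in F$, it follows that
\[
\|x - y\| = \|T(x) - T(y)\| \le t^{-1} \|R(tx) - R(ty)\| \le \|x-y\|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be the tangent space of $F$ at $0$. Near $0$, the set $F$ is a graph $\{w + \eta(w)\}$ over $W$, where $\eta$ takes values in a complement of $W$ and $\eta(w) = o(\|w\|)$. Consequently, each $w \in W$ is the limit of the points $w + n \eta(w/n) \in nF$, and each limit point of a bounded sequence $w_n \in nF$ lies in $W$.

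Since $R$ is continuous and is an isometry on every $nF$, it is an isometry on $W$. Given $y \in F$, Lemma \ref{lem:onto} provides $w_n \in nF$ with $R(w_n) = y$, and $\|w_n\| = \|y\|$ by \eqref{eq:radial}. A limit point $w$ of this sequence satisfies $w \in W$ and $R(w) = y$. So $R(W) = F$.
\end{proof}

\section{Periodic points} \label{sec:periodic}

The bound on periods in \cite[Theorem 3.1]{Lins24} is derived from the locked sets, with separate constructions for the 1-norm and the $\infty$-norm. It can also be derived from the statement of Theorem \ref{thm:main} alone. We follow Lins's reduction to linear maps, but replace those constructions by a theorem of Lindenstrauss \cite{Lindenstrauss64}, see also \cite[Chapter 7]{BeLi00}. It says that a subspace of $X$ which is the range of a nonexpansive retraction is also the range of a nonexpansive linear projection.

\begin{theorem} \label{thm:linear}
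Let $X$ and $f$ be as in Theorem \ref{thm:main}, and let $m \in \N$. There is a nonexpansive linear map $L: X \to X$ and an isometry $U$ from $\Fix(L^m)$ onto $\Fix(f^m)$ such that $U \circ L = f \circ U$ on $\Fix(L^m)$.
\end{theorem}

\begin{proof}
Let $R$ and $W$ be the retraction and affine subspace that Theorem \ref{thm:main} gives for $f^m$. Choose $a \in W$ with $R(a) \in \Fix(f)$, and put $Y = W - a$ and $U(y) = R(a+y)$ for $y \in Y$. On $\Fix(f^m)$, the map $f$ has the nonexpansive inverse $f^{m-1}$. So $S = U^{-1} \circ f \circ U$ is an isometry of $Y$ onto itself that fixes $0$, and it is linear by the Mazur--Ulam theorem. Since $x \mapsto U^{-1}(R(a+x))$ is a nonexpansive retraction onto $Y$, there is a nonexpansive linear projection $P$ onto $Y$. Take $L = SP$. Then $L^m = P$, so $\Fix(L^m) = Y$, and $L = S$ on $Y$.
\end{proof}

Now let $X$ be $\R^n$ with the 1-norm or the $\infty$-norm. Every orbit of $f$ converges to a periodic orbit, and the periods are bounded \cite[Section 4.2]{LemmensNussbaum}. Apply Theorem \ref{thm:linear} with $m$ a common multiple of the periods. By \cite[Theorem 2.1]{LvG03}, there is an integer $q$, equal to the order or twice the order of a permutation of $n$ letters, such that $(L^{kq}x)_k$ converges for every $x$. Then $L^q$ fixes all periodic points of $L$, so $f^q$ fixes all periodic points of $f$. Hence every sequence $(f^{kq}(x))_k$ converges to a point whose period divides $q$. This is \cite[Theorem 3.1]{Lins24}.

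\section{Open Questions} \label{sec:open}

Theorem \ref{thm:main} answers the last question of \cite{Lins24} for finite dimensional spaces. Questions 4.1 and 4.2 of that paper ask whether, for polyhedral norms, $\Fix(f)$ must be a differentiable manifold, and whether it must be the range of a differentiable nonexpansive retraction. We read the first as a question about submanifolds of $X$. The following variant of Cartan's umbrella shows that both answers are negative. In particular, the proof above cannot start from an arbitrary fixed point.

\begin{example}
On $\R^3$ with the $\infty$-norm, let $\rho = x^2+y^2+z^2$ and
$$b = \frac{z\rho}{1+\rho}, \qquad c = \frac{x^3}{1+\rho}, \qquad h = b - \frac{c}{28}, \qquad f(x,y,z) = (x, y, z - \tfrac12 h).$$
Subscripts will denote partial derivatives. Since $2|z|(|x|+|y|) \le \tfrac34 \rho + 2z^2$,
$$b_z - |b_x| - |b_y| = \frac{\rho}{1+\rho} + \frac{2z^2 - 2|z|(|x|+|y|)}{(1+\rho)^2} \ge \frac{\rho}{4(1+\rho)}.$$
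Also $b_z \le \tfrac32$ and
$$|c_x| + |c_y| + |c_z| \le \frac{3\rho}{1+\rho} + \frac{2\sqrt{3} \, \rho^2}{(1+\rho)^2} \le \frac{7\rho}{1+\rho}.$$
Thus $|h_x| + |h_y| \le h_z \le 2$. The absolute row sums of the Jacobian of $f$ are therefore at most one, so $f$ is nonexpansive.

The fixed point set is the closed cone $F = \{28 z \rho = x^3\}$. It contains $(0,1,0)$ and a point $(1,0,s)$ with $s > 0$, but not their sum, so it is not a subspace. If $F$ were a differentiable submanifold, it would equal its tangent space at $0$. If a retraction onto $F$ were differentiable at $0$, then $F$ would be the range of the derivative. Both are impossible.
\end{example}

Our argument relies on finite dimensionality through Brouwer's theorem and both propositions of the introduction. We do not know the answer to the following.

\begin{question}
Let $f$ be a real analytic nonexpansive map on a reflexive Banach space, and suppose that $f$ has a fixed point. Must $\Fix(f)$ be isometric to a closed subspace?
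\end{question}

\begin{thebibliography}{10}

\bibitem{BeLi00}
Y.~Benyamini and J.~Lindenstrauss.
\newblock {\em Geometric Nonlinear Functional Analysis, Vol. 1}.
\newblock Amer. Math. Soc. Colloq. Publ. 48, Providence, RI, 2000.

\bibitem{Bruck73}
R.~E. Bruck.
\newblock Properties of fixed-point sets of nonexpansive mappings in Banach spaces.
\newblock {\em Trans. Amer. Math. Soc.}, 179:251--262, 1973.

\bibitem{FrHu36}
H.~Freudenthal and W.~Hurewicz.
\newblock Dehnungen, Verk\"urzungen, Isometrien.
\newblock {\em Fund. Math.}, 26:120--122, 1936.

\bibitem{Ishikawa76}
S.~Ishikawa.
\newblock Fixed points and iteration of a nonexpansive mapping in a Banach space.
\newblock {\em Proc. Amer. Math. Soc.}, 59:65--71, 1976.

\bibitem{KrantzParks}
S.~G. Krantz and H.~R. Parks.
\newblock {\em A Primer of Real Analytic Functions}.
\newblock Birkh\"auser, Boston, second edition, 2002.

\bibitem{LvG03}
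B.~Lemmens and O.~van Gaans.
\newblock Iteration of linear $p$-norm nonexpansive maps.
\newblock {\em Linear Algebra Appl.}, 371:265--276, 2003.

\bibitem{LemmensNussbaum}
B.~Lemmens and R.~Nussbaum.
\newblock {\em Nonlinear Perron--Frobenius Theory}.
\newblock Cambridge Tracts in Math. 189, Cambridge University Press, 2012.

\bibitem{Lindenstrauss64}
J.~Lindenstrauss.
\newblock On nonlinear projections in Banach spaces.
\newblock {\em Michigan Math. J.}, 11:263--287, 1964.

\bibitem{Lins22}
B.~Lins.
\newblock A unified approach to nonlinear Perron--Frobenius theory.
\newblock arXiv:2111.01219.

\bibitem{Lins24}
B.~Lins.
\newblock Real analytic nonexpansive maps on polyhedral normed spaces.
\newblock arXiv:2407.16671.

\end{thebibliography}

\end{document}
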